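\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\sE{\mathcal E}\def\sF{\mathcal F}\def\sN{\mathcal N}
\def\bE{\mathbb E}\def\bP{\mathbb P}\def\bR{\mathbb R}
\def\vp{\varphi}\def\eps{\varepsilon}\def\lam{\lambda}
\def\la{\langle}\def\ra{\rangle}
\def\HK{\mathrm{HK}}\def\UHK{\mathrm{UHK}}\def\UHKD{\mathrm{UHKD}}
\def\NL{\mathrm{NL}}\def\NDL{\mathrm{NDL}}\def\PI{\mathrm{PI}}
\def\CS{\mathrm{CS}}\def\Gcap{\mathrm{Gcap}}\def\VD{\mathrm{VD}}
\def\J{\mathrm J}\def\Sv{\mathrm S_\phi}

\begin{document}
\title{\bf A short proof of the stability of heat kernel estimates
for symmetric diffusions with jumps}
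\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study regular symmetric Dirichlet forms with a strongly local part and a
jump part on a volume doubling metric measure space. Chen, Kumagai and Wang
characterized two-sided heat kernel estimates for such forms by bounds on the
jumping kernel, the Poincar\'e inequality, and either the generalized capacity
inequality or the cut-off Sobolev inequality. We give a short self-contained
proof of their theorem. It needs no De Giorgi or Moser iteration, no H\"older
regularity and no truncated Dirichlet forms. Its main step is a duality
argument for exit times. The proof also shows that the reverse volume doubling
hypothesis can be dropped.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and main result}

\subsection{Setting and earlier work}

Let $(M,d)$ be a separable metric space whose balls are relatively compact, and
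let $\mu$ be a Radon measure on $M$ with full support and infinite total mass.
We are given a regular Dirichlet form $(\sE,\sF)$ on $L^2(M;\mu)$ without
killing:
\[
\sE(f,g)=\sE^{(c)}(f,g)+\int_{M\times M\setminus{\rm diag}}
(f(x)-f(y))(g(x)-g(y))\,J(dx,dy).
\]
Here $\sE^{(c)}$ is strongly local and $J$ is a symmetric Radon measure.
Elements of $\sF$ are taken quasi-continuous. Let $X$ be the associated Hunt
process, defined on $M_0=M\setminus\sN$ with $\sN$ properly exceptional, and put
$P_tf(x)=\bE^xf(X_t)$. As usual, $\sN$ may be enlarged. A \emph{heat kernel} is
a measurable function $p(t,x,y)$ on $(0,\infty)\times M_0\times M_0$ which is a
transition density of $X$, is symmetric, and satisfies the Chapman--Kolmogorov
equation, all at every point.

For diffusions, Gaussian bounds on $p$ were characterized by Grigor'yan
\cite{Gr} and Saloff-Coste \cite{Sa}, and sub-Gaussian bounds in
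\cite{BBK,AB,GHL}. Pure jump processes were treated in \cite{CK,CKW1,GHH1}.
Chen, Kumagai and Wang \cite[Theorem 1.13]{CKW} settled the case in which both
parts are present. A basic example is a uniformly elliptic divergence form
operator on $\bR^n$ with measurable coefficients, plus a stable-like operator.

The proof in \cite{CKW} is long. Exit times are estimated through mean value
inequalities for truncated forms, obtained by De Giorgi iteration. The upper
bound uses Meyer's decomposition and two rounds of self-improvement, the second
split into four ranges of distances. The lower bound rests on H\"older
regularity of harmonic functions. Several of these steps are carried out by
reference to \cite{CKW1,CKW2}.

Later work has extended the theory with tools of the same kind. Grigor'yan,
E.~Hu and J.~Hu \cite{GHH2,GHH3,GHH4} allow more general jump measures, and use
elliptic and parabolic mean value inequalities and H\"older regularity. Chang,
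Gao and Song \cite{CGS} deduce stable-like or sub-Gaussian upper bounds from an
on-diagonal bound by Davies' method, with an iteration in $L^p$.
Eriksson-Bique \cite{E} and Murugan \cite{Mu2} simplify the \emph{hypotheses} in
the strongly local and the pure jump case, by deriving the cut-off Sobolev
inequality from a capacity bound and the remaining conditions. Our concern is
the passage from the functional inequalities to the heat kernel.

We prove \cite[Theorem 1.13]{CKW} in full, assuming only the textbook facts
listed in Section \ref{S:calc}. The proof has four ingredients.

\begin{itemize}
\item[(i)] \emph{Exit times by duality.} To bound $G^D_\lam1$ from below
pointwise, where $G^D_\lam$ is the resolvent of a ball, we bound the $L^1$-norm
of $G_\lam^Dh$ from below. Under the generalized capacity inequality this takes
one test function. Under the cut-off Sobolev inequality it takes one energy
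estimate. This replaces the mean value inequalities.

\item[(ii)] \emph{Counting jumps.} A path which leaves a ball early makes one
long jump, two jumps of intermediate size, or many short steps. This gives an
exit estimate containing both scales, for all times at once.

\item[(iii)] \emph{One stopping inequality, used twice.} Its first use gives
the on-diagonal upper bound and a rough off-diagonal one. Its second use gives
the sharp bound.

\item[(iv)] \emph{Overlap in space-time.} A logarithmic estimate shows that the
heat kernels from two nearby points are each large on two thirds of a cylinder.
This replaces H\"older regularity.
\end{itemize}

To our knowledge (i), and the route to the sharp upper bound through (ii) and
(iii), are new. The individual devices have a history. Testing a Green function
against a cut-off function is classical \cite{GW}, and Murugan \cite{Mu1}
bounded exit times without iteration on graphs of slow volume growth. Resolvents
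serve as cut-off functions in \cite{AB,GHH1}, and cut-off functions are averaged
in \cite{MS,HL}. Successive exit times go back to \cite{BB}. Step (iii) combines
localization to balls, as in \cite{GH}, with the bound on a long jump by the
supremum of the jumping kernel, as in \cite{BGK}. Lemma \ref{L:nash} is Nash's
argument \cite{N}. Step (iv) is a variant of the logarithmic methods of Nash
\cite{N} (see \cite{FS}) and Kruzhkov \cite{Kr}. The off-diagonal lower bound
follows \cite{BL,CK}. Proposition \ref{P:easy} and the chaining argument are
standard, and appear in \cite{CKW} too.

\subsection{Functional inequalities and heat kernel bounds}

Write $B(x,r)$ for the open ball and $V(x,r)=\mu(B(x,r))$. We always assume
\emph{volume doubling} ($\VD$): $V(x,2r)\le CV(x,r)$ for all $x\in M$ and $r>0$.
Thus there is $\alpha>0$ with
\[
V(x,R)\le C\Big(\frac{R+d(x,y)}r\Big)^\alpha V(y,r),
\qquad x,y\in M,\ 0<r\le R .
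\]
The \emph{chain condition} holds if there is $C_*$ such that, for every $n\ge1$,
any $x,y\in M$ are joined by points $x=x_0,\dots,x_n=y$ with
$d(x_i,x_{i+1})\le C_*d(x,y)/n$.

Let $\phi_c,\phi_j$ be increasing homeomorphisms of $[0,\infty)$, each
satisfying bounds of the form
\begin{equation}\label{scale}
c(R/r)^{\beta_1}\le\psi(R)/\psi(r)\le C(R/r)^{\beta_2},\qquad 0<r\le R,
\end{equation}
with positive exponents, the lower exponent of $\phi_c$ being larger than $1$.
As in \cite{CKW}, put $\phi=\phi_c\wedge\phi_j$ and fix an increasing
homeomorphism $\bar\phi_c$ with $\bar\phi_c(r)\simeq\phi_c(r)/r$. Here $\simeq$
means that the ratio lies between two positive constants. From now on,
$0<\beta_1\le\beta_2$ are such that \eqref{scale} holds for all four functions
$\phi_c,\phi_j,\phi,\bar\phi_c$.

Let $\Gamma_c$ be the energy measure of $\sE^{(c)}$. For open $U\subset M$ put
\begin{align*}
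\Gamma(f,g)(dx)&=\Gamma_c(f,g)(dx)
 +\int_{y\in M}(f(x)-f(y))(g(x)-g(y))\,J(dx,dy),\\
\sE_U(f,g)&=\Gamma_c(f,g)(U)+\int_{U\times U}(f(x)-f(y))(g(x)-g(y))\,J(dx,dy).
\end{align*}
We shorten $\sE(f,f)$ to $\sE(f)$, and similarly for the other forms. Set
$\sF_b=\sF\cap L^\infty$ and $\sF_b'=\sF_b+\bR$; constants have zero energy. A
\emph{$\kappa$-cut-off function} for $U\subset U'$ is a function $\vp\in\sF_b$
with $0\le\vp\le\kappa$, $\vp\ge1$ on $U$ and $\vp=0$ outside $U'$. When
$\kappa=1$ it is called a \emph{cut-off function}.

\begin{definition}
(i) $\J_{\phi_j}$ means that $J(dx,dy)=J(x,y)\,\mu(dx)\,\mu(dy)$, where
$J(x,y)$ is symmetric and
\[
J(x,y)\simeq\frac1{V(x,d(x,y))\,\phi_j(d(x,y))}.
\]
$\J_{\phi_j,\le}$ requires only the upper bound. After changing $J(x,y)$ on a
null set, we take these bounds to hold for all $x\ne y$.

(ii) $\PI(\phi)$ means that there are $C$ and $\kappa\ge1$ such that, for all
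balls $B=B(x,r)$ and $f\in\sF_b$,
\[
\int_B(f-f_B)^2\,d\mu\le C\phi(r)\,\sE_{B(x,\kappa r)}(f),
\qquad f_B=\frac1{\mu(B)}\int_Bf\,d\mu.
\]

(iii) $\Gcap(\phi)$ means that there are $C$ and $\kappa\ge1$ with the following
property. Given $0<r<R$ and $f\in\sF_b'$, for almost every $x_0$ some
$\kappa$-cut-off function $\vp$ for $B(x_0,R)\subset B(x_0,R+r)$ satisfies
\[
\sE(f^2\vp,\vp)\le\frac C{\phi(r)}\int_{B(x_0,R+r)}f^2\,d\mu.
\]

(iv) $\CS(\phi)$ means that there are $C$ and $C_0\in(0,1]$ with the following
property. Given $0<r\le R$, for almost every $x_0$ and every $f\in\sF$, some
cut-off function $\vp$ for $B(x_0,R)\subset D:=B(x_0,R+r)$ satisfies, with
$U=B(x_0,R+(1+C_0)r)$,
\[
\int_Uf^2d\Gamma(\vp)\le C\Big(\int_D\vp^2d\Gamma_c(f)
+\int_{D\times U}\vp(x)^2(f(x)-f(y))^2J(dx,dy)
+\frac1{\phi(r)}\int_Uf^2d\mu\Big).
\]
\end{definition}

Put $m(t,r)=r/\bar\phi_c^{-1}(t/r)$, with $m(t,0)=0$. For $r=d(x,y)$ and $b>0$
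define
\begin{gather*}
p^{(c)}(t,x,y)=\frac{e^{-m(t,r)}}{V(x,\phi_c^{-1}(t))},\qquad
p^{(j)}(t,x,y)=\frac1{V(x,\phi_j^{-1}(t))}\wedge\frac t{V(x,r)\phi_j(r)},\\
K_b(t,x,y)=\frac1{V(x,\phi_c^{-1}(t))}\wedge\frac1{V(x,\phi_j^{-1}(t))}
\wedge\big(p^{(c)}(bt,x,y)+p^{(j)}(t,x,y)\big).
\end{gather*}
For an open set $D$, let $\tau_D$ be the exit time of $X$ from $D$. The
Dirichlet heat kernel is given by Hunt's formula
\begin{equation}\label{hunt}
p^D(t,x,y)=p(t,x,y)-\bE^x[p(t-\tau_D,X_{\tau_D},y);\,\tau_D<t].
\end{equation}

\begin{definition}
Each condition below asserts that a heat kernel exists and that, for some
positive constants, the stated bounds hold for all $t>0$ and $x,y\in M_0$.
\begin{itemize}
\item $\UHK(\phi_c,\phi_j)$: \ $p\le CK_b$.
\item $\HK(\phi_c,\phi_j)$: \ $cK_{b'}\le p\le CK_b$.
\item $\UHKD(\phi)$: \ $p(t,x,x)\le C/V(x,\phi^{-1}(t))$.
\item $\NL(\phi)$: \ $p(t,x,y)\ge c/V(x,\phi^{-1}(t))$ if
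$d(x,y)\le c_1\phi^{-1}(t)$.
\item $\HK_-(\phi_c,\phi_j)$: \ $\UHK(\phi_c,\phi_j)$ and $\NL(\phi)$ hold and,
with the same $c_1$,
\begin{equation}\label{offlow}
p(t,x,y)\ge\frac{ct}{V(x,d(x,y))\phi_j(d(x,y))}
\qquad\text{if }d(x,y)>c_1\phi^{-1}(t).
\end{equation}
\item $\NDL(\phi)$: \ for some $\eps\in(0,1)$ and every ball $B=B(x_0,r)$, we
have $p^B(t,x,y)\ge c/V(x_0,\phi^{-1}(t))$ if $t\le\phi(\eps r)$ and
$x,y\in B(x_0,\eps\phi^{-1}(t))$.
\end{itemize}
\end{definition}

\begin{theorem}\label{T:main}
Under $\VD$ and the above assumptions on $\phi_c$ and $\phi_j$, these five
statements are equivalent:
\begin{itemize}
\item[\rm(i)] $\HK_-(\phi_c,\phi_j)$;
\item[\rm(ii)] $\UHK(\phi_c,\phi_j)+\NL(\phi)+\J_{\phi_j}$;
\item[\rm(iii)] $\UHKD(\phi)+\NDL(\phi)+\J_{\phi_j}$;
\item[\rm(iv)] $\PI(\phi)+\J_{\phi_j}+\Gcap(\phi)$;
\item[\rm(v)] $\PI(\phi)+\J_{\phi_j}+\CS(\phi)$.
\end{itemize}
Under the chain condition they are also equivalent to
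\begin{itemize}
\item[\rm(vi)] $\HK(\phi_c,\phi_j)$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.13]{CKW}. There it is further assumed that $\mu$ is
reverse doubling, that $\phi_c\le\phi_j$ on $(0,1]$, and that $\phi_c\ge\phi_j$
on $[1,\infty)$. We do not use these assumptions. The proof is organized around
the following \emph{survival estimate}.

\begin{definition}
$\Sv$ means that there is $c>0$ such that
\[
\bE^x\big[1-e^{-\tau_{B(x,r)}/\phi(r)}\big]\ge c,\qquad x\in M_0,\ r>0.
\]
\end{definition}

Section \ref{S:pre} collects elementary tools. Section \ref{S:nec} derives the
functional inequalities from heat kernel estimates. Section \ref{S:up} proves
$\Sv$ and then the upper bound. Section \ref{S:low} proves the lower bounds and
ends with the proof of Theorem \ref{T:main}. The constants $c,C$ may vary between
occurrences. They depend only on the constants in the hypotheses and on any
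parameter shown as a subscript.

\section{Preliminaries}\label{S:pre}

\subsection{Properties of the scale functions}

Under $\J_{\phi_j,\le}$ we have, for all $x\in M$ and $r>0$,
\begin{equation}\label{tail}
\sup_{y\notin B(x,r)}J(x,y)\le\frac C{V(x,r)\phi_j(r)},\qquad
\int_{B(x,r)^c}J(x,y)\,\mu(dy)\le\frac C{\phi_j(r)}.
\end{equation}
For the second bound, note that by $\VD$ the annulus $2^kr\le d(x,y)<2^{k+1}r$
contributes at most $C2^{-k\beta_1}/\phi_j(r)$. Both bounds remain true with
$\phi$ in place of $\phi_j$.

The function $m(t,r)$ decreases in $t$ and increases in $r$. Its definition and
\eqref{scale} give, for $b\ge1$ and $n>0$,
\begin{gather}
cb^{1/\beta_2}\le\frac{m(t,r)}{m(bt,r)}\le Cb^{1/\beta_1},\qquad
m(t,br)=b\,m(t/b,r),\qquad m(\phi_c(r),r)\simeq1,\label{m1}\\
\frac t{n\,\phi_c(r/n)}\simeq
\frac{\bar\phi_c(r/m(t,r))}{\bar\phi_c(r/n)}.\label{m2}
\end{gather}
For $a>0$ put $\Theta_a(t,r)=t/\phi_j(r)+e^{-a\,m(t,r)}$. This increases in $t$
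and decreases in $r$. By \eqref{m1},
\begin{equation}\label{small}
\sup_{r>0}\Theta_a(\delta\phi(r),r)\le\delta+\exp(-ac\,\delta^{-1/\beta_2})
\longrightarrow0\qquad\text{as }\delta\to0.
\end{equation}
We shall work with the following substitute for $K_b$
(compare \cite[Remark 1.12]{CKW}). For $r=d(x,y)$ let
\[
H_a(t,x,y)=\begin{cases}
1/V(x,\phi^{-1}(t)),& r\le\phi^{-1}(t),\\
\Theta_a(t,r)/V(x,r),& r>\phi^{-1}(t).\end{cases}
\]

\begin{lemma}\label{L:H}
We have $p\le CK_b$ for some $b,C>0$ if and only if $p\le CH_a$ for some
$a,C>0$. The same is true for lower bounds.
\end{lemma}

\begin{proof}
Since $\phi^{-1}=\phi_c^{-1}\vee\phi_j^{-1}$, the first two terms of $K_b$ have
minimum $1/V(x,\phi^{-1}(t))$. If $r\le\phi^{-1}(t)$, then one of
$p^{(c)}(bt,x,y)$ and $p^{(j)}(t,x,y)$ is at least $c_b/V(x,\phi^{-1}(t))$, so
$K_b\simeq H_a$.

Let $r>\phi^{-1}(t)$. Then $V(x,r)p^{(j)}(t,x,y)=t/\phi_j(r)\le1$. By
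\eqref{m1}, $m(t,r)\ge cr/\phi_c^{-1}(t)$, so
$1\le V(x,r)/V(x,\phi_c^{-1}(t))\le Cm(t,r)^\alpha$. Hence
\[
c_b\,e^{-m(bt,r)}\le V(x,r)\,p^{(c)}(bt,x,y)\le C_b\,e^{-m(bt,r)/2}.
\]
In particular $K_b\simeq p^{(c)}(bt,x,y)+p^{(j)}(t,x,y)$. Finally, by
\eqref{m1}, $m(bt,r)/m(t,r)$ lies between positive constants depending on $b$,
which tend to $0$ as $b\to\infty$ and to $\infty$ as $b\to0$.
\end{proof}

\subsection{Calculus of Dirichlet forms}\label{S:calc}

We use the following standard facts; see \cite[Chapters 1--5]{FOT} and
\cite[Chapters 3--4]{CF}.

(a) $\sF_b'$ is an algebra, stable under Lipschitz maps, in which $\sF_b$ is an
ideal. The measure $\Gamma_c$ obeys the Leibniz rule, the chain rule and the
Cauchy--Schwarz inequality, and charges no set of capacity zero. Truncating $f$
decreases $\Gamma_c(f)$, and $\Gamma_c(f,g)$ vanishes on any open set where $f$
is constant.

(b) For open $D$, the process killed at $\tau_D$ has Dirichlet form
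$(\sE,\sF^D)$, where $\sF^D=\{f\in\sF:f=0\text{ q.e.\ on }D^c\}$. Its semigroup
$P_t^D$ and resolvent $G_\lam^D$ map $L^2$ to quasi-continuous elements of
$\sF^D$, and
\begin{equation}\label{res}
\sE(G^D_\lam f,v)+\lam\la G^D_\lam f,v\ra=\la f,v\ra,\qquad v\in\sF^D.
\end{equation}
Also $\lam G_\lam^D1(x)=\bE^x[1-e^{-\lam\tau_D}]$.

(c) There is no killing, so $X_{\tau_B}\in M_0$ a.s.\ on $\{\tau_B<\infty\}$ for
every ball $B$. If $J$ has a density, then for $x\in M_0$, any stopping time $T$
and any Borel $F(s,z,y)\ge0$ vanishing for $z=y$, the L\'evy system formula reads
\begin{equation}\label{levy}
\bE^x\sum_{0<s\le T}F(s,X_{s-},X_s)
=2\,\bE^x\int_0^T\!\!\int_MF(s,X_s,y)J(X_s,y)\,\mu(dy)\,ds.
\end{equation}

We also need two classical identities. For $f,h\in\sF_b'$ and open $U$,
\begin{align}
\sE_U(hf,f)-\tfrac12\sE_U(h,f^2)
&=\int_Uh\,d\Gamma_c(f)+\int_{U\times U}h(x)(f(x)-f(y))^2J(dx,dy),\label{id1}\\
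\sE(fh)-\sE(h,f^2h)
&=\int h^2d\Gamma_c(f)+\int h(x)h(y)(f(x)-f(y))^2J(dx,dy)=:Q_h(f).\label{id2}
\end{align}
Their local parts follow from the Leibniz rule. Their jump parts follow from the
symmetry of $J$ and the identities
\begin{align*}
(ua-vb)(a-b)-\tfrac12(u-v)(a^2-b^2)&=\tfrac12(u+v)(a-b)^2,\\
(ua-vb)^2-(u-v)(ua^2-vb^2)&=uv(a-b)^2.
\end{align*}

\subsection{Consequences of $\PI(\phi)$: Nash inequality and existence of the
heat kernel}

\begin{lemma}\label{L:nash}
Assume $\PI(\phi)$, and let $B$ be a ball of radius $r$. For $0<\rho\le r$ and
bounded $f\in\sF^B$,
\begin{equation}\label{nash}
\|f\|_2^2\le C\phi(\rho)\sE(f)
+C\Big(\frac r\rho\Big)^\alpha\frac{\|f\|_1^2}{\mu(B)}.
\end{equation}
Moreover the heat kernel exists, and for $\delta>0$, Borel $f\ge0$ and
$x\in M_0$,
\begin{equation}\label{ultra}
P^B_{\delta\phi(r)}f(x)\le C_\delta\|f\|_1/\mu(B).
\end{equation}
\end{lemma}

\begin{proof}
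Let $\{x_i\}$ be a maximal $\rho$-separated subset of $B$. The balls
$B_i=B(x_i,\rho)$ cover $B$. By $\VD$, $\mu(B_i)\ge c(\rho/r)^\alpha\mu(B)$ and
the balls $B(x_i,\kappa\rho)$ have bounded overlap. Summing the inequalities
\[
\int_{B_i}f^2\,d\mu\le C\phi(\rho)\sE_{B(x_i,\kappa\rho)}(f)
+\frac1{\mu(B_i)}\Big(\int_{B_i}|f|\,d\mu\Big)^2
\]
gives \eqref{nash}.

For bounded $f$ with $\|f\|_1=1$, the function
$z(s)=\mu(B)\|P^B_{s\phi(r)}f\|_2^2$ is non-increasing. By \eqref{nash} with
$\rho=\theta r$, we have $z\le-C\theta^{\beta_1}z'+C\theta^{-\alpha}$ for
$0<\theta\le1$. While $z\ge2C$, the choice $\theta=(2C/z)^{1/\alpha}$ gives
$-z'\ge cz^{1+\beta_1/\alpha}$. Hence $z(s)\le C(1+s^{-\alpha/\beta_1})$. Since
$\|P^B_{2t}\|_{1\to\infty}\le\|P^B_t\|_{1\to2}^2$, this proves \eqref{ultra} for
almost every $x$.

The passage to all of $M_0$ is routine (cf.\ \cite[Section 2.2]{GT}). Fix
$o\in M$ and let $D_n=B(o,n)$. For $f\in C_c(D_n)$ the bound
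$|P_t^{D_n}f|\le C_{n,t}\|f\|_1$ holds q.e., by quasi-continuity. Enlarge $\sN$
so that it holds on $M_0$ for all $n$, all rational $t$, and all $f$ in a
countable dense subset of $C_c(D_n)$. Letting $n\to\infty$ and using the Markov
property, we see that $\bP^x(X_t\in\cdot)$ has a density $q(t,x,\cdot)$ on $M$
for all $t>0$ and $x\in M_0$. By the symmetry of $P_t$, the integral
$\int q(s,x,w)q(t-s,y,w)\,\mu(dw)$ does not depend on $s\in(0,t)$, and it defines
a heat kernel. Writing $P_t^B=P^B_{t/2}P^B_{t/2}$ now gives \eqref{ultra} for
every $x\in M_0$.
\end{proof}

\section{Implications of the heat kernel bounds}\label{S:nec}

\subsection{$\HK_-(\phi_c,\phi_j)\Longrightarrow\J_{\phi_j}$ and
$\UHK(\phi_c,\phi_j)+\NL(\phi)\Longrightarrow\NDL(\phi)$}

\begin{proposition}\label{P:easy}
{\rm(i)} $\HK_-(\phi_c,\phi_j)$ implies $\J_{\phi_j}$.
{\rm(ii)} $\UHK(\phi_c,\phi_j)$ and $\NL(\phi)$ imply $\NDL(\phi)$.
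\end{proposition}

\begin{proof}
(i) For non-negative $f,g\in\sF\cap C_c(M)$ with disjoint supports,
\[
2\int f(x)g(y)\,J(dx,dy)=-\sE(f,g)
=\lim_{t\to0}\iint f(x)g(y)\frac{p(t,x,y)}t\,\mu(dx)\,\mu(dy).
\]
On the product of the supports, $t^{-1}e^{-a\,m(t,d(x,y))}\to0$ uniformly, by
\eqref{m1}. So Lemma \ref{L:H} and \eqref{offlow} show that there, for small $t$,
\[
p(t,x,y)/t\simeq1/\big(V(x,d(x,y))\phi_j(d(x,y))\big),
\]
with constants independent of $f$ and $g$. By regularity of the form, the
resulting comparison of measures holds on products of disjoint compact sets, and
hence off the diagonal.

(ii) Let $B,t,x,y$ be as in $\NDL(\phi)$, with $\eps<(1\wedge c_1)/2$. By
$\NL(\phi)$, $p(t,x,y)\ge c/V(y,\phi^{-1}(t))$. If $z\in M_0\setminus B$, then
$d(y,z)\ge r/2>\phi^{-1}(t)$. Thus Lemma \ref{L:H} gives, for $s\le t$,
\[
p(s,z,y)\le C\,\Theta_a(\phi(\eps r),r/2)/V(y,\phi^{-1}(t)).
\]
By \eqref{small} this is at most $c/(2V(y,\phi^{-1}(t)))$ when $\eps$ is small.
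Now use \eqref{hunt} and $\VD$.
\end{proof}

\subsection{$\NDL(\phi)\Longrightarrow\PI(\phi)+\Sv$ and
$\Sv\Longrightarrow\Gcap(\phi)+\CS(\phi)$}

\begin{proposition}\label{P:ndl}
$\NDL(\phi)$ implies $\PI(\phi)$ and $\Sv$.
\end{proposition}

\begin{proof}
Let $B=B(x_0,r)$, $t_0=\phi(\eps r)$ and $\lam=1/\phi(r)$. If $x_0\in M_0$, then
integrating $p^B(t_0,x_0,\cdot)$ over $B(x_0,\eps^2r)$ gives
$\bP^{x_0}(\tau_B\ge t_0)\ge c$. Since $t_0\simeq\phi(r)$, this proves $\Sv$.

Let $g(x,y)=\int_0^\infty e^{-\lam t}p^B(t,x,y)\,dt$ be the kernel of
$G=G^B_\lam$. Integration over $t_0/2\le t\le t_0$ shows that
$g\ge c\phi(r)/\mu(B)$ a.e.\ on $B'\times B'$, where $B'=B(x_0,\eps'r)$ and
$\eps'\in(0,1)$ is a constant. Let $f\in\sF_b$ and $h=G1$. Then
$0\le h\le\lam^{-1}{\bf1}_B$ and $fh\in\sF^B$. By \eqref{id2} and \eqref{res},
\[
\sE(fh)+\lam\|fh\|_2^2=\la f^2,h\ra+Q_h(f).
\]
Expanding the square and using \eqref{res} again, we get
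\[
0\le\sE(fh-Gf)+\lam\|fh-Gf\|_2^2=Q_h(f)-\la f^2,h\ra+\la f,Gf\ra.
\]
Therefore
\[
\frac12\iint g(x,y)(f(x)-f(y))^2\,\mu(dx)\,\mu(dy)
=\la f^2,h\ra-\la f,Gf\ra\le Q_h(f)\le\phi(r)^2\sE_B(f).
\]
The left side is at least $c\phi(r)\int_{B'}(f-f_{B'})^2d\mu$. This is
$\PI(\phi)$ with $\kappa=1/\eps'$.
\end{proof}

\begin{proposition}\label{P:cut}
$\Sv$ implies $\Gcap(\phi)$ and $\CS(\phi)$.
\end{proposition}

\begin{proof}
Let $D=B(x_0,R+r)$, $\lam=1/\phi(r)$ and $\psi=\kappa\lam G_\lam^D1$, where
$1/\kappa$ is the constant in $\Sv$. Since $B(x,r)\subset D$ for
$x\in B(x_0,R)$, a version of $\psi$ is a $\kappa$-cut-off function for
$B(x_0,R)\subset D$. For $f\in\sF_b'$, \eqref{res} gives
\begin{equation}\label{gc}
\sE(f^2\psi,\psi)\le\kappa\lam\int f^2\psi\,d\mu
\le\kappa^2\lam\int_Df^2\,d\mu .
\end{equation}
This is $\Gcap(\phi)$.

Next let $U=B(x_0,R+2r)$ and $f\in\sF_b$. Put
\[
A=\int_Uf^2d\Gamma_c(\psi)+\int_{U\times U}f(x)^2(\psi(x)-\psi(y))^2J(dx,dy),
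\qquad T=\int_{U\times U^c}(f\psi)(x)^2J(dx,dy),
\]
and let $A'$ be $A$ with $f$ and $\psi$ interchanged. The Cauchy--Schwarz
inequality gives $|\sE_U(f^2,\psi^2)|\le4\sqrt{AA'}\le A+4A'$. So by
\eqref{id1},
\[
\sE(f^2\psi,\psi)=A+\tfrac12\sE_U(f^2,\psi^2)+2T\ge\tfrac12A-2A'+2T.
\]
Together with \eqref{gc} this yields
\[
\int_Uf^2d\Gamma(\psi)=A+T\le4A'+2\kappa^2\lam\int_Df^2d\mu.
\]
The cut-off function $\vp=\psi\wedge1$ satisfies $\Gamma(\vp)\le\Gamma(\psi)$ and
$\psi\le\kappa\vp$. Hence the inequality in $\CS(\phi)$ holds with $C_0=1$ for
bounded $f$. As $\vp$ does not depend on $f$, truncation and monotone convergence
extend it to all $f\in\sF$.
\end{proof}

\section{Implications of $\Gcap(\phi)$, $\CS(\phi)$, $\PI(\phi)$ and
$\J_{\phi_j,\le}$}\label{S:up}

\subsection{$\Gcap(\phi)\Longrightarrow\Sv$}

In this subsection and the next, $x\in M$ and $r>0$ are arbitrary, and
$B_s=B(x,s)$. We take any bounded $h\ge0$ which vanishes outside $B_r$ and has
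$\|h\|_1>0$, and we set
\[
D=B_{8r},\qquad\lam=1/\phi(8r),\qquad g=G_\lam^Dh.
\]
Thus $g$ is a bounded non-negative element of $\sF^D$, and $\|g\|_1>0$.

\begin{lemma}\label{L:dual}
Suppose that the heat kernel exists. Suppose also that there is a constant $C$
such that, for all $x,r,h$ as above, some $w\in\sF^D$ satisfies
\begin{equation}\label{test}
{\bf1}_{B_r}\le w\le C,\qquad\sE(g,w)\le C\lam\|g\|_1.
\end{equation}
Then $\Sv$ holds.
\end{lemma}

\begin{proof}
Let $u=\lam G_\lam^D1$. By \eqref{res} and the symmetry of $G^D_\lam$,
\[
\|h\|_1\le\la h,w\ra=\sE(g,w)+\lam\la g,w\ra\le2C\lam\|g\|_1=2C\la h,u\ra.
\]
Since $h$ is arbitrary, $u\ge1/(2C)$ a.e.\ on $B_r$. If $x\in M_0$, then $X_t$
has a density under $\bP^x$, so
\[
u(x)\ge e^{-\lam t}\,\bE^x[u(X_t);\,t<\tau_{B_r}]
\ge e^{-\lam t}\,\bP^x(t<\tau_{B_r})/(2C).
\]
Letting $t\to0$ gives $u(x)\ge1/(2C)$, which is $\Sv$ for the radius $8r$.
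\end{proof}

\begin{proposition}\label{P:gcap}
If the heat kernel exists, then $\Gcap(\phi)$ implies $\Sv$.
\end{proposition}

\begin{proof}
Let $f=(g+\|g\|_1/\mu(D))^{1/2}$, which belongs to $\sF_b'$. For some
$x_0\in B_r$, $\Gcap(\phi)$ assigns to $f$ a $\kappa$-cut-off function $\vp$ for
$B(x_0,2r)\subset B(x_0,3r)$. By \eqref{id1} with $U=M$,
\[
\sE(g,\vp^2)=\sE(f^2,\vp^2)\le2\sE(f^2\vp,\vp)
\le C\lam\int_Df^2\,d\mu=2C\lam\|g\|_1.
\]
So $w=\vp^2$ satisfies \eqref{test}.
\end{proof}

\subsection{$\PI(\phi)+\J_{\phi_j,\le}+\CS(\phi)\Longrightarrow\Sv$}

\begin{lemma}\label{L:avg}
Assume $\J_{\phi_j,\le}$ and $\CS(\phi)$, and let $0<\eta\le R$.

{\rm(i)} Some cut-off function $w$ for $B_R\subset B_{2R}$ satisfies
$\sE(w)\le C\mu(B_R)/\phi(R)$.

{\rm(ii)} For $\theta>0$ and $v\in\sF$, some cut-off function $\vp$ for
$B_R\subset B_{R+\eta}$ satisfies
\[
\int v^2\,d\Gamma(\vp)\le\theta\,\sE(v)+C_\theta\|v\|_2^2/\phi(\eta).
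\]
\end{lemma}

\begin{proof}
Apply $\CS(\phi)$ to $v$ and $B(x_0,R+\eta/3)\subset B(x_0,R+2\eta/3)$, with an
admissible center $x_0\in B_{\eta/3}$. The resulting $\vp$ is a cut-off function
for $B_R\subset B_{R+\eta}$. Outside the ball $U$ of $\CS(\phi)$ we have
$\Gamma(\vp)\le C\mu/\phi(\eta)$, by \eqref{tail}. Hence
\begin{equation}\label{weakcs}
\int v^2\,d\Gamma(\vp)\le C\sE_{B_{R+2\eta}}(v)+C\|v\|_2^2/\phi(\eta).
\end{equation}

(i) Take $\eta=R$, and let $v$ be a cut-off function for $B_{3R}\subset B_{4R}$.
Then \eqref{weakcs} bounds $\Gamma(\vp)(B_{3R})$ by $C\mu(B_R)/\phi(R)$. By
\eqref{tail}, the same bound holds for
$\Gamma(\vp)(B_{3R}^c)\le J(B_{3R}^c\times B_{2R})$. Take $w=\vp$.

(ii) Let $\rho=\eta/(2n)$. For $0\le i<n$, let $\vp_i$ be given by
\eqref{weakcs} for $B_{R+2i\rho}\subset B_{R+(2i+1)\rho}$, and put
$\vp=n^{-1}\sum_i\vp_i$. By locality, $\Gamma_c(\vp_i,\vp_k)=0$ for $i\ne k$. If
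$d(y,z)<\rho$, at most one of the differences $\vp_i(y)-\vp_i(z)$ is non-zero.
Using \eqref{tail} for the remaining pairs, we get
\[
\int v^2d\Gamma(\vp)
\le\frac1{n^2}\sum_i\int v^2d\Gamma(\vp_i)+\frac{C\|v\|_2^2}{\phi(\rho)}
\le\frac Cn\sE(v)+\frac{Cn^{\beta_2}\|v\|_2^2}{\phi(\eta)}.
\]
Choose $n\ge C/\theta$.
\end{proof}

\begin{proposition}\label{P:cs}
$\PI(\phi)$, $\J_{\phi_j,\le}$ and $\CS(\phi)$ imply $\Sv$.
\end{proposition}

\begin{proof}
The heat kernel exists by Lemma \ref{L:nash}, so it suffices to verify
\eqref{test}. Normalize $h$ so that $\|g\|_1=1$. We measure the energy of $g$
away from its source by
\[
F(s)=\inf\{\sE(v):\ v\in\sF,\ 0\le v\le g,\ v=g\text{ outside }B_s\}
\le\sE(g)<\infty.
\]
We claim that
\begin{equation}\label{F}
F(2r)\le C\lam/\mu(D).
\end{equation}

Let $r\le s<s+2\eta\le2r$, and let $v$ be admissible for $F(s)$. Take $\vp$ from
Lemma \ref{L:avg}(ii) for $v$ and $B_{s+\eta}\subset B_{s+2\eta}$. Then
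$(1-\vp)g$ is admissible for $F(s+2\eta)$. The function $(1-\vp)^2g\in\sF^D$ is
non-negative and vanishes on $B_r$, so $\sE(g,(1-\vp)^2g)\le0$ by \eqref{res}.
Thus \eqref{id2} gives
\[
F(s+2\eta)\le\sE((1-\vp)g)\le Q_g(\vp).
\]
In the local part of $Q_g(\vp)$ we may replace $g$ by $v$. In the jump part,
pairs $y,z\notin B_s$ satisfy $g(y)g(z)\le\frac12(v(y)^2+v(z)^2)$. A pair with
$y\in B_s$ contributes only if $d(y,z)\ge\eta$, and then \eqref{tail} and $\VD$
give $J(y,z)\le C\Lambda$, where
\[
\Lambda=(r/\eta)^{\alpha+\beta_2}\,\lam/\mu(D).
\]
Since $\|g\|_1=1$, it follows that
\[
Q_g(\vp)\le\int v^2d\Gamma(\vp)+C\Lambda
\le\theta\sE(v)+\frac{C_\theta\|v\|_2^2}{\phi(\eta)}+C\Lambda
\le2\theta\sE(v)+C'_\theta\Lambda.
\]
The last step is \eqref{nash} in the ball $D$, with $\rho=c_\theta\eta$ for a
small $c_\theta$; note that $v\in\sF^D$ and $\|v\|_1\le1$. Take the infimum over
$v$, and choose $2\theta=2^{-\alpha-\beta_2-1}$. For $s_k=(1+2^{-k})r$ we obtain
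\[
F(s_k)\le2^{-\alpha-\beta_2-1}F(s_{k+1})+C2^{k(\alpha+\beta_2)}\lam/\mu(D),
\qquad k\ge0.
\]
As $F$ is bounded, summing the resulting geometric series gives \eqref{F}.

Now choose $v$ admissible for $F(2r)$ with $\sE(v)\le C\lam/\mu(D)$. By Lemma
\ref{L:avg}(i) there is a cut-off function $w$ for $B_{3r}\subset B_{6r}$ with
$\sE(w)\le C\lam\mu(D)$. Then $\sE(v,w)\le C\lam$. Moreover $g-v$ vanishes outside
$B_{2r}$, while $w=1$ on $B_{3r}$. So by locality and \eqref{tail},
\[
\sE(g-v,w)=2\int_{B_{2r}\times B_{3r}^c}(g-v)(y)\,(1-w(z))\,J(dy,dz)\le C\lam.
\]
Adding the two bounds gives \eqref{test}.
\end{proof}

\subsection{$\PI(\phi)+\J_{\phi_j,\le}+\Sv\Longrightarrow\UHK(\phi_c,\phi_j)$}

\begin{lemma}\label{L:exit}
Assume $\J_{\phi_j,\le}$ and $\Sv$. There are $a,C>0$ such that
\[
\bP^x(\tau_{B(x,r)}\le t)\le C\,\Theta_a(t,r),\qquad x\in M_0,\ t,r>0.
\]
\end{lemma}

\begin{proof}
Put $q=t/\phi_j(r)$ and $m=m(t,r)$. We may assume that $q<1$. Let
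\[
n=\big\lfloor(\eps m)\wedge q^{-1/(2\beta_2)}\big\rfloor,
\]
where $\eps\in(0,1)$ is a constant fixed below. If $n=0$, then $m<1/\eps$ and
the assertion is trivial. Otherwise put $\rho=r/(4n)$ and $T_0=0$, and let
$T_{i+1}$ be the first exit time from $B(X_{T_i},\rho)$ after $T_i$.

The distance from $X_{T_i}$ to $X_{T_{i+1}}$ is at most $\rho$ plus the size of
the jump at $T_{i+1}$. Suppose that $T_n>t$, and that up to time $t$ there is no
jump larger than $r/2$ and at most one jump larger than $\rho$. Then
$d(x,X_s)<2n\rho+r/2=r$ for all $s\le t$, so $\tau_{B(x,r)}>t$.

By \eqref{levy} and \eqref{tail}, a jump larger than $\ell$ occurs by time $t$
with probability at most $Ct/\phi_j(\ell)$, from any starting point in $M_0$. By
$\Sv$, there is a constant $\gamma>0$ with
$\bE^ze^{-T_1/\phi(\rho)}\le e^{-2\gamma}$ for all $z\in M_0$. The strong Markov
property therefore gives
\[
\bP^x(\tau_{B(x,r)}\le t)
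\le\exp\Big(\frac t{\phi(\rho)}-2\gamma n\Big)+Cq
+\Big(\frac{Ct}{\phi_j(\rho)}\Big)^2.
\]
By the choice of $n$, we have $t/\phi_j(\rho)\le Cn^{\beta_2}q\le C\sqrt q$. By
\eqref{m2}, $t/\phi_c(\rho)\le C\eps^{\beta_1}n\le\gamma n$ if $\eps$ is small.
Since $1/\phi\le1/\phi_c+1/\phi_j$, the right side above is at most
$C(e^{-\gamma n}+q)$. Finally,
\[
e^{-\gamma n}\le C\big(e^{-\gamma\eps m}+\exp(-\gamma q^{-1/(2\beta_2)})\big)
\le C(e^{-\gamma\eps m}+q).\qedhere
\]
\end{proof}

\begin{proposition}\label{P:uhk}
$\PI(\phi)$, $\J_{\phi_j,\le}$ and $\Sv$ imply $\UHK(\phi_c,\phi_j)$.
\end{proposition}

\begin{proof}
Let $f\ge0$ be a bounded Borel function with $\|f\|_1\le1$ which vanishes outside
a non-empty closed set $K$. Put $u(t,x)=P_tf(x)$, so that $\|u(t,\cdot)\|_1\le1$.
For $x\in M_0$, $0<s\le t$ and $\tau=\tau_{B(x,r)}$, the strong Markov property
gives
\[
u(t,x)=P_s^{B(x,r)}[u(t-s,\cdot)](x)+\bE^x[u(t-\tau,X_\tau);\,\tau\le s].
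\]
By \eqref{levy}, the part of the expectation where $X_\tau\notin B(x,2r)$ is at
most
\[
2s\,\sup\{J(z,y):z\in B(x,r),\ y\notin B(x,2r)\}.
\]
Hence \eqref{tail} and Lemma \ref{L:exit} yield
\begin{equation}\label{stop}
u(t,x)\le P_s^{B(x,r)}[u(t-s,\cdot)](x)+\frac{Cs}{V(x,r)\phi_j(r)}
+C\,\Theta_a(s,r)\sup_Zu,
\end{equation}
where $Z=[t-s,t]\times(B(x,2r)\cap M_0)$.

\smallskip
(1) Let $\varrho(t,x)=\phi^{-1}(t)\vee d(x,K)$. We first show that
\begin{equation}\label{rough}
W(t,x):=V(x,\varrho(t,x))\,u(t,x)\le C,\qquad t\ge0,\ x\in M_0.
\end{equation}
Here $V(x,0)=0$, so $W(0,\cdot)=0$. For $t>0$, write $\varrho=\varrho(t,x)$ and
apply \eqref{stop} with $r=\varrho/4$ and $s=t\wedge\delta\phi(r)$, where
$\delta\le1/2$.

If $s=\delta\phi(r)$, the first term of \eqref{stop} is at most
$C_\delta/V(x,r)$, by \eqref{ultra}. Otherwise $s=t<\phi(r)$, so
$\varrho=d(x,K)$ and this term vanishes. The second term is at most $C/V(x,r)$.
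For the third term let $(t',x')\in Z$. If $\varrho=d(x,K)$, then
$d(x',K)\ge\varrho/2$. If $\varrho=\phi^{-1}(t)$, then $t'\ge t/2$. In both cases
$\varrho(t',x')\ge c\varrho$, and so $V(x,\varrho)\le CV(x',\varrho(t',x'))$ with
$C$ independent of $\delta$. By \eqref{small} we can therefore fix $\delta$ so
that
\[
W(t,x)\le C_\delta+2^{-\alpha-1}\sup_ZW.
\]
Fix $o\in K$, and let $W^*(L)$ be the supremum of $W$ over
$[0,\phi(L)]\times(B(o,L)\cap M_0)$. On this set $\varrho\le L$. Thus
\[
W^*(L)\le C_\delta+2^{-\alpha-1}W^*(2L),\qquad W^*(L)\le\|f\|_\infty V(o,2L).
\]
The last bound is $O(L^\alpha)$ as $L\to\infty$. Repeated use of the first bound
then gives $W^*(L)\le2C_\delta$, proving \eqref{rough}.

\smallskip
(2) Let $0<R\le d(x,K)$, and apply \eqref{stop} with $r=R/4$ and $s=t$. The first
term vanishes, and $\sup_Zu\le C/V(x,R)$ by \eqref{rough}. Hence
\begin{equation}\label{sharp}
P_tf(x)\le C\,\Theta_a(t,R/4)/V(x,R).
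\end{equation}

\smallskip
(3) By monotone convergence, \eqref{rough} and \eqref{sharp} hold for unbounded
$f$ as well. Taking $K=M$ and $f=p(t/2,y,\cdot)$ in \eqref{rough} at time $t/2$,
we get
\begin{equation}\label{diag}
p(t,x,y)\le C/V(x,\phi^{-1}(t)),\qquad t>0,\ x,y\in M_0.
\end{equation}
For $x\ne y$ let $R=d(x,y)/2$ and $K=\{z:d(y,z)\le R\}$. Split the integral
$p(t,x,y)=\int p(t-s,x,z)p(s,y,z)\,\mu(dz)$ over $K$ and $K^c$. By \eqref{sharp}
and \eqref{diag},
\[
p(t,x,y)\le\frac{C\,\Theta_a(t,R/4)}{V(x,R)}
+\frac{C\,\bP^y(X_s\notin K)}{V(x,\phi^{-1}(t-s))}.
\]
The last term tends to $0$ as $s\to0$. By \eqref{m1},
$\Theta_a(t,R/4)\le C\Theta_{a'}(t,2R)$ for some constant $a'>0$. Thus
$p\le CH_{a'}$, and Lemma \ref{L:H} completes the proof.
\end{proof}

\begin{remark}
This section uses $\PI(\phi)$ only through \eqref{nash}. That inequality also
follows, with a larger $\alpha$, from the Faber--Krahn inequality (see
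\cite[Section 5]{GH}). So the same arguments give the upper bound in
\cite[Theorem 1.14]{CKW} from either of the two sets of functional inequalities
listed there. We do not treat the parabolic Harnack inequalities of \cite{CKW}.
\end{remark}

\section{Two-sided heat kernel estimates}\label{S:low}

\subsection{$\PI(\phi)+\J_{\phi_j}+\Sv\Longrightarrow\HK_-(\phi_c,\phi_j)$}

\begin{proposition}\label{P:nl}
$\PI(\phi)$, $\J_{\phi_j,\le}$ and $\Sv$ imply $\NL(\phi)$ with $c_1=1$.
\end{proposition}

\begin{proof}
Let $r=\phi^{-1}(t)$, and let $x,y\in M_0$ with $d(x,y)\le r$. By Lemma
\ref{L:exit} and \eqref{small}, there is a constant $A>1$ such that
$B=B(x,Ar)$ satisfies $\bP^z(\tau_B\le t)\le1/2$ for $z\in\{x,y\}$. Let
$U=B(x,\kappa Ar)$, with $\kappa$ from $\PI(\phi)$. By Proposition \ref{P:cut}
and Lemma \ref{L:avg}(i), there is a cut-off function $\psi$ for
$U\subset B(x,2\kappa Ar)$ with $\sE(\psi)\le C\mu(B)/t$.

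Fix $z\in\{x,y\}$, and put $u_s=\mu(B)\,p(s,z,\cdot)$ and $I=[t/3,2t/3]$. For
$s\in I$, \eqref{diag} gives $u_s\le L$ for a constant $L$. Also
$\int_Bu_s\,d\mu\ge\mu(B)/2$. Hence
\begin{equation}\label{mass}
\mu(B\cap\{u_s\ge1/4\})\ge\mu(B)/(4L),\qquad s\in I.
\end{equation}
We have $u_s=P_{s-t/4}u_{t/4}$ with $u_{t/4}\in L^2$. So on $I$ the map
$s\mapsto u_s\in\sF_b$ is continuously differentiable in $L^2$, and
$\la\partial_su_s,v\ra=-\sE(u_s,v)$ for $v\in\sF$.

For $0<\eps<1/8$ put $h=u_s+\eps$ and $\ell_s=\log(1+u_s/\eps)\in\sF_b$. By
\eqref{id2} with $f=\psi/h$,
\[
\frac d{ds}\int\psi^2\ell_s\,d\mu=-\sE(h,\psi^2/h)=Q_h(\psi/h)-\sE(\psi)
\ge\sE_U(\ell_s)-\sE(\psi).
\]
For the inequality, restrict the integrals in $Q_h$ to $U$ and $U\times U$, where
$\psi=1$. Then use $h^2\,d\Gamma_c(1/h)=d\Gamma_c(\ell_s)$ and
$ab(1/a-1/b)^2\ge\log^2(a/b)$ for $a,b>0$. Since $0\le\ell_s\le\log(1+L/\eps)$,
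integration over $I$ gives
\[
\int_I\sE_U(\ell_s)\,ds\le C\mu(B)\log(1/\eps).
\]
If $u_s(w)\ge1/4$ and $u_s(w')\le\eps$, then
$\ell_s(w)-\ell_s(w')\ge\log(1/(8\eps))$. So \eqref{mass} and $\PI(\phi)$ give
\[
\frac{\mu(B\cap\{u_s\le\eps\})}{4L}\,\log^2\frac1{8\eps}
\le\frac1{\mu(B)}\int_B\!\int_B(\ell_s(w)-\ell_s(w'))^2\,\mu(dw)\,\mu(dw')
\le Ct\,\sE_U(\ell_s).
\]
Since $\log(1/\eps)/\log^2(1/(8\eps))\to0$ as $\eps\to0$, the last two displays
allow us to fix a constant $\eps$ for which
\[
\int_I\mu(B\cap\{u_s\le\eps\})\,ds\le\tfrac13|I|\,\mu(B).
\]
This holds for both $z=x$ and $z=y$, and $I$ is invariant under $s\mapsto t-s$.
Hence $p(s,x,w)$ and $p(t-s,y,w)$ both exceed $\eps/\mu(B)$ on at least one third
of $I\times B$. Therefore
\[
p(t,x,y)=\frac1{|I|}\int_I\int_Mp(s,x,w)\,p(t-s,y,w)\,\mu(dw)\,ds
\ge\frac{\eps^2}{3\mu(B)}\ge\frac c{V(x,r)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:hk-}
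$\PI(\phi)$, $\J_{\phi_j}$ and $\Sv$ imply $\HK_-(\phi_c,\phi_j)$ with $c_1=1$.
\end{proposition}

\begin{proof}
By Propositions \ref{P:uhk} and \ref{P:nl}, only \eqref{offlow} remains. Let
$R=d(x,y)>\phi^{-1}(t)$, $r=\phi^{-1}(t/2)/3$ and $\tau=\tau_{B(x,r)}$. Apply the
strong Markov property to $p(t,x,y)=\bE^xp(t/2,X_{t/2},y)$. With Proposition
\ref{P:nl} this gives
\[
p(t,x,y)\ge\bE^x[p(t-\tau,X_\tau,y);\,\tau\le t/2]
\ge\frac c{V(y,r)}\,\bP^x(\tau\le t/2,\ X_\tau\in B(y,r)).
\]
Since $R\ge3r$, \eqref{levy} and $\J_{\phi_j}$ show that the last probability is
\[
2\,\bE^x\int_0^{\tau\wedge(t/2)}\!\!\int_{B(y,r)}J(X_s,z)\,\mu(dz)\,ds
\ge\frac{c\,V(y,r)\,\bE^x[\tau\wedge(t/2)]}{V(x,R)\phi_j(R)}.
\]
Finally, $\phi(r)\le t/2$ and $\Sv$ give
$\bE^x[\tau\wedge(t/2)]\ge\phi(r)\,\bE^x[1-e^{-\tau/\phi(r)}]\ge ct$.
\end{proof}

\subsection{The chain condition and $\HK(\phi_c,\phi_j)$}

\begin{proposition}\label{P:chain}
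Under the chain condition, $\HK_-(\phi_c,\phi_j)$ with $c_1=1$ implies
$\HK(\phi_c,\phi_j)$.
\end{proposition}

\begin{proof}
Let $R=d(x,y)>\phi^{-1}(t)$, so that $m=m(t,R)\ge c$. Put $n=\lceil Am\rceil$ and
$\rho=\phi^{-1}(t/n)/3$, where $A\ge1$. By \eqref{m2},
$t/n\ge cA^{\beta_1}\phi_c(R/n)$. So for a large constant $A$ we have $n\ge2$ and
$C_*R/n\le\phi_c^{-1}(t/n)/3\le\rho$.

Take a chain $x_0,\dots,x_n$ from $x$ to $y$. If $z_i\in B(x_i,\rho)\cap M_0$ for
each $i$, then $d(z_i,z_{i+1})\le\phi^{-1}(t/n)$, and so
$p(t/n,z_i,z_{i+1})\ge c/V(x_i,\rho)$. Put $z_0=x$ and $z_n=y$, and integrate over
$z_1,\dots,z_{n-1}$. For some constant $a>0$ this gives
\[
p(t,x,y)\ge c^n/V(x,\rho)\ge e^{-am}/V(x,R).
\]
Together with \eqref{offlow} and $\NL(\phi)$, it yields $p\ge cH_a$. Now apply
Lemma \ref{L:H}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}]
Let $(*)$ stand for $\PI(\phi)+\J_{\phi_j}+\Sv$. Proposition \ref{P:easy} gives
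(i)$\Rightarrow$(ii)$\Rightarrow$(iii), since $\UHK(\phi_c,\phi_j)$ contains
$\UHKD(\phi)$. Proposition \ref{P:ndl} gives (iii)$\Rightarrow(*)$, and
Proposition \ref{P:hk-} gives $(*)\Rightarrow$(i).

By Proposition \ref{P:cut}, $(*)$ implies (iv) and (v). Conversely, (iv) implies
$(*)$ by Lemma \ref{L:nash} and Proposition \ref{P:gcap}, and (v) implies $(*)$
by Proposition \ref{P:cs}.

Under the chain condition, $(*)$ implies (vi) by Propositions \ref{P:hk-} and
\ref{P:chain}. Finally, (vi) implies (i) by Lemma \ref{L:H}.
\end{proof}

\end{document}
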